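\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\isom}{\simeq}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Curve equations from Wronskians of 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Bommel, Costa, Poonen, and Srinivasan showed how to recover equations of a genus~$g$ curve over its ground field from $19g+48$ terms of the expansions of its regular 1-forms at a nonrational point.
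We give a simpler proof of their theorem.
In the hyperelliptic case, the equations come from the given series and their Wronskians by multiplying and dividing vector spaces over the ground field, all inside one ring of truncated power series.
The proof needs only $8g-1$ terms, and fewer if the point has large degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic~$0$ with computable field operations, such as $\Q$.
Let $X$ be a \defi{nice} (smooth, projective, geometrically integral) curve over $k$ of genus $g \ge 2$.
Suppose that all we know about $X$ is the first few terms of the expansions of a basis of $\HH^0(X,\Omega^1)$ at a point defined over a finite extension $K$ of $k$.
Van Bommel, Costa, Poonen, and Srinivasan \cite[Theorem~3.1]{BCPS} proved that $19g+48$ terms are enough to compute equations for $X$ over $k$.
(The case $K=k$ is due to Baker, Gonz\'alez-Jim\'enez, Gonz\'alez, and Poonen \cite[Section~2.1]{BGGP}.)
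We give a simpler proof, which also lowers the number of terms; see Theorem~\ref{T:main}.
We treat nonhyperelliptic curves as those articles do.
The difficulty lies in the case that $X$ is a double cover of a genus~$0$ curve $C$.

For that case, the proof in \cite{BCPS} constructs a coordinate on $C$ over $K$ and descends vector fields to $k$ by taking traces of series over $K \otimes_k K$.
It then finds a function whose square root generates $k(X)$ over $k(C)$, writes it as a ratio of forms, and removes the square part of its divisor, using a generic projection when $g$ is odd.
A table of fourteen error estimates controls the precision.

We work only with Riemann--Roch spaces on $C$ that are already defined over $k$.
The input provides one of degree $g-1$, and its Wronskians span one of degree $2g-4$.
Multiplying and dividing such spaces adds and subtracts their divisors, so we can reach degree $\gcd(g-1,2g-4) \in \{1,2\}$, and this presents $C$ as a line or a conic.
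One more division gives a generator of $k(X)$ whose square is exactly the form that cuts out the branch divisor.
So there are no traces to take and no square factors to remove.
Moreover, neither operation on spaces loses precision, so a single count of zeros replaces the table.

The tools are known ones.
Computing with divisors by multiplying and dividing spaces of sections is the method of Khuri-Makdisi \cite[Section~2]{KM04}, who also represents sections by truncated expansions \cite[Section~2]{KM07}.
The Wronskian is the Gaussian map studied by Wahl \cite{Wahl}.
The use of the canonical class to reduce a genus~$0$ curve to a line or conic goes back to Hilbert and Hurwitz \cite{HH}; see also \cite{vH}.
From \cite{BCPS} we keep the choice of divisor classes of degrees $1$ and $2$, and the count of zeros at conjugate points.
As in \cite{BGGP} and \cite{BCPS}, the generator of $k(X)$ is a 1-form on $C$ divided by a regular 1-form on $X$.
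What is new is the way these tools are combined.

\section{Hyperelliptic curves}

Divisors, vector spaces, and spans are over $k$ unless we say otherwise.
Call $X$ \defi{hyperelliptic} if it has a degree~$2$ morphism $\pi \colon X \to C$ to a nice curve of genus~$0$; we do not assume that $C$ has a $k$-point.
In this case, let $\iota$ be the involution of $X$ over $C$.
Let $\Delta$ be the branch divisor on $C$, which is reduced of degree $2g+2$.
For a divisor $E$ on $C$, let
\[
    L(E) = \{ s \in k(C)^\times : \dv s + E \ge 0 \} \cup \{0\}.
\]
If $\deg E \ge 0$, then $L(E)$ has dimension $\deg E+1$ and has no base points.

If $\omega$ is a nonzero regular 1-form on $X$, then
\begin{equation}\label{E:canonical}
    \iota^* \omega = -\omega, \qquad \dv \omega = \pi^* D, \qquad \HH^0(X,\Omega^1) = L(D) \, \omega
\end{equation}
for a divisor $D$ of degree $g-1$ on $C$.
Over $\kbar$, this can be read from the basis $x^i \, dx/y$, $0 \le i < g$, on a model $y^2=f(x)$; and $D$ is defined over $k$ because $\omega$ determines it.
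If $\eta$ is a nonzero rational 1-form on $C$, then the Hurwitz formula says that
\begin{equation}\label{E:Hurwitz}
    \dv (\pi^* \eta) = \pi^* \dv \eta + \tfrac12 \pi^* \Delta.
\end{equation}

\section{Main theorem}

Let $X$ again be arbitrary, hyperelliptic or not.
Fix a point $P \in X(K)$ whose field of definition is the finite extension $K$ of $k$, and a uniformizer $q$ of $\widehat{\OO}_{X_K,P}$.
Fix a $k$-basis $\omega_1,\ldots,\omega_g$ of $\HH^0(X,\Omega^1)$, and expand $\omega_i = w_i \, dq$ with $w_i \in K[[q]]$.

\begin{theorem}\label{T:main}
Let $B$ be an integer greater than $2 + (8g-4)/[K:k]$.
There is an algorithm with the following input and output.

Input: $g$, $K$, and the series $w_1,\ldots,w_g$ modulo $q^B$.

Output: whether $X$ is hyperelliptic, together with the following equations.
\begin{itemize}
\item For $X$ nonhyperelliptic: finitely many forms over $k$ that cut out the canonical model of $X$ in $\PP^{g-1}$.
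\item For $X$ hyperelliptic of even genus: a separable $f \in k[x]$ of degree $2g+1$ or $2g+2$ such that $y^2=f(x)$ is birational to $X$.
\item For $X$ hyperelliptic of odd genus: forms $Q,H \in k[a,b,c]$ of degrees $2$ and $g+1$ such that $C$ is isomorphic to the conic $Q=0$ in $\PP^2$ and
\[
    X \isom \Proj \frac{k[a,b,c,y]}{(y^2-H,\,Q)} \subset \PP\left(1,1,1,\frac{g+1}{2}\right).
\]
If a $k$-point of the conic is supplied, the algorithm also returns $f$ as in the previous case.
\end{itemize}
\end{theorem}

\begin{remark}
Every $B \ge 8g-1$ is allowed, and $B=19g+48$ gives \cite[Theorem~3.1]{BCPS}.
If $[K:k]>8g-4$, then three terms suffice.
We have not tried to optimize $B$; for hyperelliptic curves with $K=k$, the sharp value is $4g+5$ \cite[Section~2.1]{BGGP}.
\end{remark}

\section{Lemmas on linear systems}

For nonhyperelliptic curves we quote two classical theorems \cite[pp.~117 and~131]{ACGH}.
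They are unaffected by extension of the ground field, so they hold over $k$ as they do over $\mathbb{C}$.

\begin{theorem}[M.~Noether, Petri]\label{T:Petri}
Suppose that $X$ is nonhyperelliptic, so $g \ge 3$.
Then the products $\omega_i \omega_j$ span a space of dimension $3g-3$.
The ideal of the canonical model is generated by a quartic if $g=3$, and by quadrics and cubics if $g \ge 4$.
\end{theorem}

For hyperelliptic curves we need two lemmas about $C$.
Given subspaces $U$ and $V$ of a commutative $k$-algebra $R$, let $UV$ be the span of the products $uv$ with $u \in U$ and $v \in V$, and let
\[
    (U:V) = \{ s \in R : sV \subset U \}.
\]
When $\dim_k R$ is finite, both can be computed by linear algebra.

\begin{lemma}\label{L:product}
Let $E$ and $F$ be divisors of nonnegative degree on $C$.
Then, in $k(C)$,
\[
    L(E) L(F) = L(E+F) \qquad\text{and}\qquad (L(E):L(F)) = L(E-F).
\]
\end{lemma}

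\begin{proof}
Over $\kbar$ we have $C \isom \PP^1$, and $L(E)$ is a fixed function times the space of polynomials of degree at most $\deg E$; likewise for $F$.
So the subspace $L(E)L(F)$ of $L(E+F)$ has dimension $\deg E+\deg F+1$, and the two are equal.

Clearly $L(E-F)L(F) \subset L(E)$.
Conversely, suppose that $s L(F) \subset L(E)$.
At each closed point $p$, some $t \in L(F)$ has $\ord_p t = -\ord_p F$, and $st \in L(E)$ gives $\ord_p s \ge -\ord_p(E-F)$.
\end{proof}

\begin{lemma}\label{L:Wronskian}
Let $D$ be a divisor of degree $m \ge 1$ on $C$, and let $\eta$ be a nonzero rational 1-form on $C$.
Then the functions $(s \, dt - t \, ds)/\eta$ for $s,t \in L(D)$ span $L(2D+\dv \eta)$.
\end{lemma}

\begin{proof}
We may extend scalars to $\kbar$.
Multiplying $\eta$ by a function $h$ divides both spaces by $h$, and adding $\dv h$ to $D$ divides both by $h^2$.
So we may take $C=\PP^1$, $\eta=dx$, and $D=m \cdot \infty$.
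Then $s=x^i$ and $t=x^j$ give $(j-i)x^{i+j-1}$, and for $0 \le i<j \le m$ these span the polynomials of degree at most $2m-2$.
\end{proof}

\section{Proof of main theorem with exact series}\label{S:exact}

In this section we pretend that the $w_i$ are known exactly; Section~\ref{S:precision} shows that the same steps work with their truncations.
Expansion at $P$ identifies $k(X)$ with a subfield of $K((q))$.
A prime denotes $d/dq$.

First find the $k$-linear relations among the monomials of degree $d$ in the $w_i$, for $d=2,3,4$.
If $X$ is hyperelliptic, the $w_i w_j$ span a space of dimension $2g-1$, by \eqref{E:canonical} and Lemma~\ref{L:product}.
If not, then by Theorem~\ref{T:Petri} the dimension is $3g-3>2g-1$, and the relations found cut out the canonical model.
So we can tell the cases apart, and \emph{we may assume from now on that $X$ is hyperelliptic}.
Products and quotients of spaces below are evaluated by Lemma~\ref{L:product}.

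\begin{enumerate}
\item\label{Step:D}
(Find a space of degree $g-1$.)
The canonical system has no base points, so we may renumber to make $w_1(0) \ne 0$.
Write $\dv \omega_1 = \pi^* D$.
By \eqref{E:canonical}, the functions $s_i = w_i/w_1$ are a basis of $L(D)$.

\item\label{Step:A}
(Find a space of degree $2$.)
Let $r_{ij} = s_i s_j' - s_j s_i'$, and let $r$ be an $r_{ij}$ of least order in $q$.
Let $\eta$ be the corresponding 1-form $s_i \, ds_j - s_j \, ds_i$ on $C$, so $\pi^* \eta = r \, dq \ne 0$.
The divisor $A = -\dv \eta$ has degree $2$, and $2D-A$ has degree $2g-4 \ge 0$.
By Lemma~\ref{L:Wronskian}, the functions $r_{ij}/r$ span $L(2D-A)$.
Compute
\[
    L(A) = \bigl( L(D)^2 : L(2D-A) \bigr).
\]

\item\label{Step:G}
(Map $C$ to a conic or a line.)
If $g$ is odd, let $G=A$ and $n=(g+1)/2$.
If $g$ is even, let $G=(g/2)A-D$ and $n=g+1$, so $\deg G=1$, and compute
\[
    L(G) = \bigl( L(A)^{g/2} : L(D) \bigr).
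\]
In both cases $\deg nG = g+1$.
Choose a basis $\mathbf{t}=(t_0,\ldots,t_{\deg G})$ of $L(G)$.
It identifies $C$ with a smooth plane conic if $g$ is odd, and with $\PP^1$ if $g$ is even.

\item\label{Step:H}
(Find the double cover.)
The divisor $nG-A-D$ has degree $0$.
Choose a nonzero element $u$ of the one-dimensional space
\[
    L(nG-A-D) = \bigl( L(G)^n : L(A)L(D) \bigr),
\]
so $\dv u = A+D-nG$.
Let $z = ur/w_1 = u \, \pi^*\eta/\omega_1 \in k(X)^\times$.
By \eqref{E:canonical}, $\iota$ negates $z$, so $k(X)=k(C)(z)$ and $z^2 \in k(C)$.
By \eqref{E:canonical} and \eqref{E:Hurwitz}, the divisor of $z^2$ on $C$ is
\[
    2(A+D-nG) + (\Delta-2A) - 2D = \Delta - 2nG.
\]
Thus $z^2 \in L(2nG) = L(G)^{2n}$.
Solve the linear equation
\[
    z^2 = H(\mathbf{t})
\]
for a form $H$ of degree $2n$ over $k$.
The divisor cut out by $H$ on $C$ is $\dv(z^2)+2nG = \Delta$, which is reduced.

\item\label{Step:even}
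(For even $g$, return $f$.)
Here $H$ is a binary form of degree $2g+2$ with distinct zeros, so $f(x)=H(1,x)$ is separable of degree $2g+1$ or $2g+2$.
The functions $x=t_1/t_0$ and $y=z/t_0^n$ generate $k(X)$ and satisfy $y^2=f(x)$.

\item\label{Step:odd}
(For odd $g$, return $Q$ and $H$.)
Solve the linear equation $Q(\mathbf{t})=0$ for a nonzero quadratic form $Q$ over $k$; this is the equation of the conic.
The subscheme $Q=y^2-H=0$ of $\PP(1,1,1,n)$ is covered by the charts $a \ne 0$, $b \ne 0$, $c \ne 0$.
On each chart it is a double cover of an open part of $C$, and it is smooth because $H$ has only simple zeros on $C$.
Its function field is $k(C)(z/t_0^n)=k(X)$, so it is isomorphic to $X$.

Given a $k$-point of the conic, the lines through it yield binary quadratic forms $\phi_0,\phi_1,\phi_2$ that define an isomorphism $\PP^1 \to C$.
Then $H(\phi_0,\phi_1,\phi_2)$ is a binary form of degree $2g+2$ with distinct zeros; let $f(x)$ be its value at $(1,x)$.
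We have $k(C)=k(x)$ and $f(x) = \bigl(\phi_0(1,x)^n z/t_0^n\bigr)^2$, so $y^2=f(x)$ is birational to $X$.
\end{enumerate}

\begin{remark}
The divisors serve only to name the spaces, and are never computed.
When $g=2$, we have $A=2D$ and $G=D$, and we may take $r=r_{12}$, $\mathbf{t}=(1,s_2)$, and $u=1$.
The steps then reduce to the familiar formulas $x=\omega_2/\omega_1$ and $y=dx/\omega_1$.
\end{remark}

\section{Precision}\label{S:precision}

Let $N=B-2$, so $N[K:k]>8g-4$.
We will run the algorithm in the finite-dimensional $k$-algebra $R=K[[q]]/(q^N)$.
A bar denotes the image in $R$.

\begin{lemma}\label{L:zeros}
A nonzero global section of a line bundle of degree at most $8g-4$ on $X$ vanishes at $P$ to order less than $N$.
\end{lemma}

\begin{proof}
The section is defined over $k$, so it vanishes to the same order at all $[K:k]$ conjugates of $P$, and it has at most $8g-4$ zeros.
\end{proof}

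Call a divisor $E$ on $C$ \defi{good} if its support avoids $\pi(P)$ and $0 \le \deg E \le 4g-2$.
In that case $L(E)$ lies in $K[[q]]$, and it contains a unit of $K[[q]]$ because it has no base points.
Also, $L(E) \to R$ is injective, by Lemma~\ref{L:zeros} applied to $\OO_X(\pi^*E)$.
Products of subspaces clearly commute with passing to $R$.
So do the quotients that we need:

\begin{lemma}\label{L:truncation}
If $E$, $F$, and $E+F$ are good, then $\bigl(\overline{L(E)} : \overline{L(F)}\bigr) = \overline{L(E-F)}$ in $R$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear.
Conversely, suppose that $\sigma \in R$ satisfies $\sigma \overline{L(F)} \subset \overline{L(E)}$.
For each $t \in L(F)$, let $\varphi(t)$ be the element of $L(E)$ with image $\sigma \bar{t}$.
Fix $v \in L(F)$ that is a unit of $K[[q]]$, and let $s=\varphi(v)/v$, so $\bar{s}=\sigma$.
For each $t \in L(F)$, the element $\varphi(v)t-\varphi(t)v$ of $L(E+F)$ maps to $0$ in $R$, so it is $0$.
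Hence $st=\varphi(t) \in L(E)$ for all such $t$, and $s \in L(E-F)$ by Lemma~\ref{L:product}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
For $d \le 4$, the bundle $(\Omega^1)^{\otimes d}$ has degree at most $8g-8$.
By Lemma~\ref{L:zeros}, the monomials of degree $d$ in the $w_i$ satisfy the same $k$-linear relations as their images in $R$.
This takes care of the hyperellipticity test and the nonhyperelliptic case.

Now let $X$ be hyperelliptic.
Since $w_1(0) \ne 0$, the divisor $D$ avoids $\pi(P)$, and the input determines the $s_i$ modulo $q^B$ and the $r_{ij}$ modulo $q^{B-1}$.
Let $\eta_0$ be a rational 1-form on $C$ with no zero or pole at $\pi(P)$.
By Lemma~\ref{L:Wronskian}, the functions $(s_i \, ds_j - s_j \, ds_i)/\eta_0$ span $L(E)$ for a good $E$.
Among them, $\eta/\eta_0$ has least order in $q$, so it is a unit of $K[[q]]$.
Therefore $A$ avoids $\pi(P)$, and $\ord_q r \le 1$ by \eqref{E:Hurwitz}.
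Since $B-1 \ge 2$, we can select $r$ from the truncations and compute every $r_{ij}/r$ modulo $q^{B-2}$.
So we know $\overline{L(D)}$, $\overline{L(2D-A)}$, and $\overline{r/w_1}$.

The remaining spaces in Steps~\ref{Step:A}--\ref{Step:H} are obtained from these two by products and quotients.
Their divisors are combinations of $A$ and $D$, so they avoid $\pi(P)$.
For the quotients $(L(E):L(F))$ in Steps~\ref{Step:A}, \ref{Step:G}, and~\ref{Step:H}, the degree of $E+F$ is
\[
    4g-6, \qquad 2g-1, \qquad 2g+2,
\]
respectively.
Each is at most $4g-2$, so Lemma~\ref{L:truncation} lets us compute the images of all the spaces by linear algebra in $R$.

Finally, the divisors $G$, $nG-A-D$, $2nG$, and $2G$ are good, so their spaces inject into $R$.
Hence a basis $\bar{\mathbf{t}}$ of $\overline{L(G)}$ and a nonzero $\bar{u} \in \overline{L(nG-A-D)}$ lift to valid choices of $\mathbf{t}$ and $u$.
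For the same reason, the equations $\bar{z}^2=H(\bar{\mathbf{t}})$ and $Q(\bar{\mathbf{t}})=0$ have the same solutions $H$ and $Q$ as the exact ones.
The passage from $H$ and $Q$ to $f$ uses no series.
\end{proof}

\end{document}
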